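\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ql}{\mathbf{Q}_\ell}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Rb}{\overline{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\title[Torus actions and the rational volume]{Logarithmic good reduction, \\ torus actions and the rational volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth, proper variety over a complete discretely valued field with algebraically closed residue field of positive characteristic. Smeets proved that if $X$ has logarithmic good reduction, then its rational volume is the trace of tame monodromy on its $\ell$-adic cohomology. We give a short proof which needs neither absolute purity nor logarithmic \'etale cohomology. Where components of the special fibre cross, a local $\Gm$-action shows that the nearby cycles cancel, so they do not have to be computed. Elsewhere, an explicit cyclic cover reduces the problem to a smooth family.
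\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $R$ be a complete discrete valuation ring whose residue field $k$ is algebraically closed of characteristic $p>0$. We write $K$ for its fraction field, $\pi$ for a uniformizer and $\ell$ for a prime other than $p$. Choose an algebraic closure $\Kb$ and put $G=\mathrm{Aut}(\Kb/K)$. Let $K^t\subset\Kb$ be the maximal tamely ramified extension, and fix a topological generator $\varphi$ of $\mathrm{Gal}(K^t/K)$. The symbol $\chi$ denotes the $\ell$-adic Euler characteristic with compact supports. A trace on a graded vector space always means the alternating sum of the traces in each degree.

\begin{defi}
Let $X$ be a smooth, proper $K$-variety. A smooth, separated $R$-scheme $\cW$ of finite type with generic fibre $X$ is a \emph{weak N\'eron model} if $\cW(R)=X(K)$. The \emph{rational volume} of $X$ is $\mathrm{s}(X)=\chi(\cW_s)$, where $\cW_s$ is the special fibre of such a model.
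\end{defi}

This integer is well defined by work of Loeser--Sebag \cite{LS}; see also \cite[Theorem 3.6]{EN}. Building on \cite{NS}, Nicaise conjectured that it equals the trace of $\varphi$ on the tame cohomology of $X$ whenever $X(K^t)\neq\emptyset$ and wild inertia acts trivially on the cohomology of $X_{\Kb}$. He proved this for curves, as well as its analogue in residue characteristic zero \cite[\S\S 6--7]{nic1}. Our subject is the following theorem of Smeets \cite{Sm}. A dagger indicates the divisorial log structure defined by the special fibre.

\begin{theo}[Smeets]\label{main}
Let $X$ be a smooth, proper $K$-variety which has a proper, flat $R$-model $\cX$ with $\cX^\dagger$ log smooth over $R^\dagger$. Then
\[
\mathrm{s}(X)=\sum_{q\geq0}(-1)^q\Tr\left(\varphi\mid H^q(X\times_KK^t,\Ql)\right).
\]
\end{theo}

Smeets starts from the calculation of tame nearby cycles by Nakayama \cite{nak} and Vidal \cite{vidal}, which uses logarithmic \'etale cohomology. He proves that these sheaves are lisse and tamely ramified on each logarithmic stratum, and applies a trace formula for tame sheaves \cite[Lemma 5.1]{NS}. He computes $\mathrm{s}(X)$ by studying the fibres of log blow-ups. The two answers differ by a sum of Euler characteristics, which he shows to vanish using a logarithmic $1$-form, following a suggestion of T.~Saito.

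One can shorten this by resolving the toric singularities of $\cX$ first and quoting Nicaise's formula for normal crossings models \cite{nic2}. That leaves the cohomological work in place. Nicaise's formula rests on Grothendieck's calculation of tame nearby cycles \cite[I.3.3]{SGA7}, hence on absolute purity, and again on a proof that these sheaves are tame along the strata.

We also resolve first, but we need neither that calculation nor the tameness statement. Write $\cX_s=\sum N_iE_i$, let $\Sigma$ be the locus where at least two components meet, and put $E_i^\circ=E_i\setminus\Sigma$. For every lift $\sigma\in G$ of $\varphi$, we show that
\begin{align}
\Tr\left(\sigma\mid H^*(\Sigma,R\psi_\cX)\right)&=0,\label{eq:cross}\\
\Tr\left(\sigma\mid H^*_c(E_i^\circ,R\psi_\cX)\right)&=
\begin{cases}\chi(E_i^\circ)&\text{if }N_i=1,\\ 0&\text{if }N_i>1,\end{cases}\label{eq:open}
\end{align}
where $R\psi_\cX$ is the complex of nearby cycles. So only the smooth locus of $\cX$ contributes to the trace, and this locus is a weak N\'eron model.

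The main new point is the proof of \eqref{eq:cross}. Cup product with one Kummer class makes the sheaves $R^q\psi_\cX$ into a complex, and a $\Gm$-action on a chart shows that this complex is exact along $\Sigma$. For \eqref{eq:open}, we adjoin an $N_i$-th root of $\pi$, even when $p$ divides $N_i$. Smeets's form then has a second use: it shows that the resulting family is smooth.

Several ideas are borrowed. The cancellation at crossings goes back to A'Campo \cite{AC} over $\mathbf{C}$. Lemma \ref{lem:torus} is an \'etale version of Cartan's homotopy formula for a circle action, which also underlies the acyclicity of Aomoto complexes of central arrangements (compare \cite{Yuz}). The covers in \S\ref{sec:open} are those of Denef--Loeser \cite{DeLo}; their prime-to-$p$ parts occur in \cite[\S2.3]{nic2}. Gabber--Lodh \cite{GL} likewise pass to a possibly wild extension of the base to obtain reduced fibres. The form in Lemma \ref{lem:form}, its non-vanishing and the Chern class argument are due to Smeets \cite[\S5]{Sm}; see \cite[\S2]{MS} and \cite{GL} for related criteria. We reprove the non-vanishing by counting dimensions. Note that \cite{nic2} and \cite{Sm} also compute the trace on models which are not log smooth, and our argument does not cover those.

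In \S\ref{sec:prelim} we state the standard results that we use. We prove \eqref{eq:cross} in \S\ref{sec:cross} and \eqref{eq:open} in \S\ref{sec:open}, and we deduce the theorem in \S\ref{sec:proof}.

\section{Preliminaries on log smooth models and nearby cycles}\label{sec:prelim}

\subsection{Log smooth models}
Let $\cX$ be as in Theorem \ref{main}; as usual, log smooth schemes are understood to be fine and saturated. By toric resolution, there is a proper, log \'etale morphism $\cX'^\dagger\to\cX^\dagger$, an isomorphism over $K$, such that $\cX'$ is regular and its special fibre has strict normal crossings. See \cite[8.2, 10.4, 11.6]{kato}, and \cite[\S5]{niziol} for \'etale log structures. The model $\cX'$ is again log smooth, and we replace $\cX$ by it for the rest of the paper. Treating connected components separately, we also assume that $X$ is connected, of dimension $n$. We write
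\[
\cX_s=\sum_{i=1}^mN_iE_i,\qquad \Sigma=\bigcup_{i\neq j}E_i\cap E_j,\qquad E_i^\circ=E_i\setminus\Sigma.
\]
Each $E_i$ is smooth and proper of dimension $n$ over $k$, and $E_i\cap\Sigma$ is a strict normal crossings divisor on it. The log structure $\cM\subset\cO_\cX$ consists locally of the products of a unit and a monomial in equations of the $E_i$.

We use log smoothness through two basic facts about a closed point $x\in\cX_s$.

\begin{itemize}
\item[(L1)] There are an \'etale neighbourhood $\cU$ of $x$, a fine monoid $P$ (written multiplicatively), an element $e\in P$ and a smooth $R$-morphism
\[
g:\cU\to V=\Spec R[P]/(e-\pi)
\]
such that $g^*$ induces an isomorphism $P/P^\times\cong\cM_{\cU,x}/\cO_{\cU,x}^\times$. This is Kato's chart criterion \cite[3.5]{katof}, after inverting the elements of $P$ that are units at $x$.

\item[(L2)] Let $F$ be a $k$-vector space, viewed as an $\cO_{\cX,x}$-module. Let $\partial:\cO_{\cX,x}\to F$ be an $R$-derivation and $\delta:\cM_x\to F$ a homomorphism, with $\partial f=f(x)\delta(f)$ for all $f\in\cM_x$. If $\delta(\pi)=0$, then the values of $\partial$ and $\delta$ span a space of dimension at most $n$. Indeed, $(\partial,\delta)$ is then a log derivation over $R^\dagger$, so it factors through $\Omega^1_{\cX^\dagger/R^\dagger}$. This sheaf is locally free \cite[3.10]{katof}, and its rank is $n$ because it restricts to $\Omega^1_{X/K}$.
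\end{itemize}

\subsection{Nearby cycles}
Let $\Rb$ be the valuation ring of $\Kb$. For an $R$-scheme $W$ of finite type, $R\psi_W$ is the restriction to $W_s$ of the derived direct image of $\Ql$ under $W_{\Kb}\to W_{\Rb}$. It is a bounded constructible complex \cite[Th.~finitude, 3.2]{SGA45}, with a cup product and an action of $G$. Its cohomology sheaves are denoted by $R^q\psi_W$. The smooth and proper base change theorems give the following \cite[XIII.1.3, 2.1]{SGA7}.

\begin{itemize}
\item[(N1)] An $R$-morphism $g:W'\to W$ induces a map $g_s^*R\psi_W\to R\psi_{W'}$, compatibly with cup products and composition. It is an isomorphism if $g$ is smooth. In particular, $R\psi_W=\Ql$ if $W$ is smooth over $R$.
\item[(N2)] If $W$ is proper, then $H^*(W_{\Kb},\Ql)=H^*(W_s,R\psi_W)$. If $g:W'\to W$ is finite and an isomorphism over $K$, then $R\psi_W=g_{s*}R\psi_{W'}$.
\end{itemize}

Since $K$ contains the $\ell$-power roots of unity, we may fix a $G$-equivariant identification $\Ql(1)=\Ql$. An invertible function $f$ on $W_K$ then has a $G$-invariant Kummer class $[f]\in H^1(W_{\Kb},\Ql)$. We also write $[f]$ for its image in $H^1(Z,R\psi_W)$, for any subscheme $Z\subset W_s$. The section of $R^1\psi_W$ defined by $[f]$ is zero if $f$ is a unit on all of $W$, because units have roots of $\ell$-power order \'etale locally. Hence the local equations of a Cartier divisor supported on $W_s$ define a $G$-invariant global section of $R^1\psi_W$.

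\subsection{Two classical formulae}
\begin{itemize}
\item[(F1)] Let $Y$ be a separated $k$-scheme of finite type. An automorphism of $Y$ which has finite order prime to $p$ and no fixed points has trace $0$ on $H^*_c(Y,\Ql)$. This is a case of Deligne--Lusztig's formula \cite[Theorem 3.2]{DL}.
\item[(F2)] If $E$ is smooth and proper of dimension $n$ over $k$, and $D$ is a strict normal crossings divisor on $E$, then
\[
\chi(E\setminus D)=(-1)^n\deg c_n\left(\Omega^1_E(\log D)\right).
\]
This is the logarithmic Gauss--Bonnet formula; see for example \cite[Lemma 0]{saito}. It follows from the case $D=\emptyset$ by adding one component at a time and using the residue sequence.
\end{itemize}

\section{Torus actions and the crossing locus}\label{sec:cross}

We begin with a general property of nearby cycles at a fixed point of a $\Gm$-action.

\begin{lemm}\label{lem:torus}
Let $\Gm$ act on an $R$-scheme $V$ of finite type, fixing a point $v\in V(k)$. Let $f$ be an invertible function on $V_K$ which is homogeneous of degree $w\neq0$. Then multiplication by $[f]$ makes $H=\bigoplus_q(R^q\psi_V)_v$ into an exact complex.
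\end{lemm}

\begin{proof}
Classes of degree one have square zero, so $H$ is a complex. Put
\[
W=\Gm\times_RV,\qquad Z=\mathbf{G}_{m,k}\times\{v\},\qquad H'=H^*(Z,R\psi_W).
\]
The projection $\mathrm{pr}:W\to V$ and the action $a:W\to V$ both send $Z$ to $v$, and the unit section $\varepsilon:V\to W$ sends $v$ into $Z$. By (N1) they induce homomorphisms of graded algebras
\[
\mathrm{pr}^*,a^*:H\to H',\qquad\varepsilon^*:H'\to H,\qquad\text{with }\ \varepsilon^*\mathrm{pr}^*=\varepsilon^*a^*=\mathrm{id}.
\]
View $H$ as a subalgebra of $H'$ through $\mathrm{pr}^*$. As $\mathrm{pr}$ is smooth, $R\psi_W|_Z$ is the constant complex with value $(R\psi_V)_v$. So $H'=H^*(\mathbf{G}_{m,k},\Ql)\otimes H$ is free over $H$ on $1$ and $\theta=[t]$, where $t$ is the coordinate on $\Gm$. We have
\[
\varepsilon^*\theta=[1]=0,\qquad a^*[f]=[t^wf]=[f]+w\theta.
\]

Now let $\alpha\in H$ satisfy $[f]\alpha=0$. Since $\varepsilon^*a^*\alpha=\alpha$, we can write $a^*\alpha=\alpha+\theta\beta$ with $\beta\in H$. Then
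\[
0=a^*([f]\alpha)=([f]+w\theta)(\alpha+\theta\beta)=\theta\,(w\alpha-[f]\beta).
\]
Therefore $\alpha=[f]\beta/w$.
\end{proof}

A chart provides such an action at every point of $\Sigma$.

\begin{prop}\label{prop:cross}
Every $\sigma\in G$ has trace $0$ on $H^*(\Sigma,R\psi_\cX)$.
\end{prop}

\begin{proof}
Let $\xi$ be the section of $R^1\psi_\cX$ defined by the divisor $\Xi=\sum_{i=1}^m iN_iE_i$. Cup product with $\xi$ gives a bounded, $G$-equivariant complex of sheaves
\begin{equation}\label{eq:koszul}
0\longrightarrow R^0\psi_\cX\xrightarrow{\ \xi\ }R^1\psi_\cX\xrightarrow{\ \xi\ }R^2\psi_\cX\longrightarrow\cdots.
\end{equation}
The trace in question equals $\sum_q(-1)^q\Tr(\sigma\mid H^*(\Sigma,R^q\psi_\cX))$. As traces are additive, it suffices to show that \eqref{eq:koszul} is exact at each closed point $x\in\Sigma$.

Say $x\in E_i\cap E_j$ with $i\neq j$. Take $g:\cU\to V$ as in (L1), and put $v=g(x)$. For $h\in P$ define
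\[
\deg h=N_i\ord_{E_j}(g^*h)-N_j\ord_{E_i}(g^*h),
\]
the orders being computed in $\cO_{\cU,x}$. Since $g^*e=\pi$, we have $\deg e=0$. We thus obtain a grading of $R[P]/(e-\pi)$, that is, an action of $\Gm$ on $V$ over $R$. Every $h\in P$ of non-zero degree vanishes at $v$, so $v$ is a fixed point.

Choose $f\in P$ such that $g^*f$ is an equation of $\Xi$ at $x$. Since $\Xi\leq m\cX_s$, the element $f$ divides $e^m$ in $P$, so it is invertible on $V_K$. Its degree is $(j-i)N_iN_j\neq0$. By (N1), the stalk of \eqref{eq:koszul} at $x$ is the complex of Lemma \ref{lem:torus}, which is exact.
\end{proof}

\section{Cyclic covers and the open strata}\label{sec:open}

Fix a component $E=E_i$, and put $N=N_i$, $D=E\cap\Sigma$ and $E^\circ=E\setminus D$. If $z$ is a local equation of $E$ in $\cX$, then $\pi=uz^N$, where $u$ is invertible away from the other components. Thus $\dlog(u|_E)$ is a local section of $\Omega^1_E(\log D)$. Multiplying $z$ by a unit $c$ changes it by $-N\dlog(c|_E)$. When $p$ divides $N$, these sections therefore glue to Smeets's form
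\[
\eta\in H^0\left(E,\Omega^1_E(\log D)\right).
\]

\begin{lemm}\label{lem:form}
If $p$ divides $N$, then $\eta$ vanishes nowhere and $\chi(E^\circ)=0$.
\end{lemm}

\begin{proof}
Let $x\in E$ be a closed point, let $z$ be an equation of $E$ at $x$, and let $T$ be the fibre of $\Omega^1_E(\log D)$ at $x$. Each $f\in\cM_x$ is uniquely of the form $z^rf_0$ with $f_0\in\cM_x$ not divisible by $z$. Define $\partial:\cO_{\cX,x}\to T\oplus k$ and $\delta:\cM_x\to T\oplus k$ by
\[
\partial h=\bigl(d(h|_E),0\bigr),\qquad\delta(z^rf_0)=\bigl(\dlog(f_0|_E),r\bigr).
\]
The identity $\partial f=f(x)\delta(f)$ is clear if $r=0$, and both sides vanish if $r>0$. The values of $\partial$ and $\delta$ span $T\oplus k$: the space $T$ is spanned by the $d(h|_E)$ and the $\dlog(f_0|_E)$, and $\delta(z)=(0,1)$. Since $T\oplus k$ has dimension $n+1$, (L2) forces $\delta(\pi)\neq0$. But $\delta(\pi)=(\eta(x),N)=(\eta(x),0)$, so $\eta(x)\neq0$.

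A vector bundle with a nowhere vanishing section has zero top Chern class. Hence $\chi(E^\circ)=0$ by (F2).
\end{proof}

We can now determine the contribution of $E^\circ$.

\begin{prop}\label{prop:open}
Let $\sigma\in G$ be a lift of $\varphi$. Its trace on $H^*_c(E^\circ,R\psi_\cX)$ is $\chi(E^\circ)$ if $N=1$, and $0$ if $N>1$.
\end{prop}

\begin{proof}
Choose $\varpi\in\Rb$ with $\varpi^N=\pi$. Then $R'=R[\varpi]$ is a discrete valuation ring with uniformizer $\varpi$. Its fraction field $K'$ has degree $N$ over $K$; it need not be separable over $K$.

Let $\cX^\circ$ be the complement in $\cX$ of the components of $\cX_s$ other than $E$. Cover it by affine opens $\Spec A$ on which $E$ has an equation $z$, so that $\pi=uz^N$ with $u\in A^\times$. Put
\[
B=A[y]/(y^N-u),
\]
and make this an $R'$-algebra by $\varpi\mapsto yz$. Being free over $A$, the ring $B$ has no $\pi$-torsion, so it is flat over $R'$. As $z$ is invertible in $A[1/\pi]$, we have $B[1/\pi]=A\otimes_RK'$. Thus $B$ is the subring $A[\varpi/z]$ of $A\otimes_RK'$, which does not depend on the choice of $z$. The schemes $\Spec B$ therefore glue to a flat $R'$-scheme $\cY$, with a finite morphism $\cY\to\cX^\circ_{R'}$ which is an isomorphism on generic fibres.

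Since $y$ is a unit, $\varpi B=zB$. So the special fibre $Y$ of $\cY$ is locally the hypersurface $y^N=u$ in $E^\circ\times\Gm$. Along this hypersurface,
\[
d(y^N-u)=u\,(N\dlog y-\dlog u).
\]
This differential has no zeros: if $p\nmid N$ this is clear from the first term, and if $p\mid N$ it is Lemma \ref{lem:form}. Hence $Y$ is smooth over $k$, and $\cY$ is smooth over $R'$. The complex $R\psi_{\cX^\circ}$ depends only on $\cX^\circ_{\Rb}$, so we may apply (N1) and (N2) over $R'$. They give
\begin{equation}\label{eq:cover}
H^*_c(E^\circ,R\psi_\cX)=H^*_c(Y,R\psi_\cY)=H^*_c(Y,\Ql).
\end{equation}

Write $\sigma(\varpi)=\zeta\varpi$, with $\zeta^N=1$. The subring
\[
B\otimes_{R'}\Rb=(A\otimes_R\Rb)[\varpi/z]\subset A\otimes_R\Kb
\]
is stable under $\sigma$, and $\sigma(y)=\zeta y$. So the action of $\sigma$ on $\cX^\circ_{\Rb}$ lifts to $\cY\times_{R'}\Rb$. By functoriality, $\sigma$ acts on \eqref{eq:cover} through the $E^\circ$-automorphism $y\mapsto\bar\zeta y$ of $Y$, where $\bar\zeta\in k^\times$ is the reduction of $\zeta$.

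Let $N=p^bN'$ with $p\nmid N'$. The element $\varpi^{p^b}$ is an $N'$-th root of $\pi$, so the generator $\varphi$ multiplies it by a primitive $N'$-th root of unity. As $k^\times$ has no $p$-torsion, it follows that $\bar\zeta$ has order exactly $N'$.

If $N'>1$, the automorphism $y\mapsto\bar\zeta y$ has order prime to $p$ and no fixed points, so the trace is $0$ by (F1). If $N'=1$, it is the identity. In that case $Y\to E^\circ$ is a universal homeomorphism, so the trace is $\chi(Y)=\chi(E^\circ)$. By Lemma \ref{lem:form}, this number is $0$ unless $b=0$, that is, unless $N=1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\cW\subset\cX$ be the complement of $\Sigma$ and of the components $E_i$ with $N_i>1$. It is flat over $R$ with smooth fibres, hence smooth. By properness, each $K$-point of $X$ extends to a section of $\cX$. At the point where this section meets $\cX_s$, write $\pi$ as a unit times $\prod z_j^{N_j}$, where the $z_j$ are equations of the components through that point. Pulling back to $R$ and taking valuations gives $1\geq\sum N_j$, so the section lies in $\cW$. Thus $\cW$ is a weak N\'eron model, and
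\[
\mathrm{s}(X)=\sum_{N_i=1}\chi(E_i^\circ).
\]

Let $\sigma\in G$ be any lift of $\varphi$. The special fibre is the disjoint union of $\Sigma$ and the $E_i^\circ$. By (N2) and Propositions \ref{prop:cross} and \ref{prop:open},
\begin{equation}\label{eq:lift}
\Tr\left(\sigma\mid H^*(X_{\Kb},\Ql)\right)=\sum_{N_i=1}\chi(E_i^\circ)=\mathrm{s}(X).
\end{equation}

Finally, the wild inertia group $\mathrm{Aut}(\Kb/K^t)$ is pro-$p$. It therefore acts on $H^*(X_{\Kb},\Ql)$ through a finite quotient $\Gamma$, with invariants $H^*(X\times_KK^t,\Ql)$. Using the projector onto the invariants, we get
\[
\Tr\left(\varphi\mid H^*(X\times_KK^t,\Ql)\right)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\Tr\left(\sigma\gamma\mid H^*(X_{\Kb},\Ql)\right).
\]
Each $\sigma\gamma$ is induced by a lift of $\varphi$, so each trace on the right equals $\mathrm{s}(X)$ by \eqref{eq:lift}. This proves Theorem \ref{main}. \qed

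\end{document}
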